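# Moduli Spaces in CFT: Heavy Operators without a Global Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a necessary condition for spontaneous conformal symmetry breaking that requires no global symmetry. In a unitary CFT with a moduli space in $d\geq3$, correlators of scalar primaries must grow exponentially with the scaling dimensions, with a universal lower bound on the rate. For OPE coefficients the condition is $\limsup|C_{ijk}|^{1/(\Delta_i+\Delta_j+\Delta_k)}\geq 2^{1/(d-2)}$. In every $d$ there are correlators that must grow faster than is compatible with finite partition functions on conformally flat manifolds. In $d=3$ three points suffice, and the two rates are $2$ and $3/2$. The bound follows from a parameter-free formula, obtained in the moduli effective theory, for correlators of the operator that creates the broken vacuum. The same formula singles out a tower of primaries by the size of their expectation values. We also prove a qualitative form of the criterion from reflection positivity, with the effective theory replaced by a growth condition.

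## 1. Introduction

Few conformal field theories have a moduli space of vacua, and one would like to recognize those that do from their scaling dimensions and OPE coefficients. Bootstrap equations for the broken phase are available [2–4], but they involve further unknowns, such as expectation values, masses and form factors.

A condition on the CFT data alone was found by Cuomo, Rastelli and Sharon [1], building on [5]. If a $U(1)$ symmetry is broken together with the conformal group, the lowest dimension at charge $Q$ grows linearly in $Q$. Popov and Sharon have since bounded the first correction to this law in $d=3$ [6], and Cuomo and Sharon have constructed a related family of vortex defects [7]. All three results need a broken continuous symmetry. They do not apply, for instance, to the three-dimensional $\mathcal N=1$ $ABC$ model [8], whose only modulus on each branch is a real dilaton. This case was examined in section 5 of [1]. There the classical solution on the Lorentzian cylinder passes through the origin of field space, where the effective field theory (EFT) fails, and no condition on the CFT data was obtained.

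In this work we remove the symmetry assumption. Let $C_{ijk}$ be the OPE coefficients of an orthonormal basis of Hermitian scalar primaries. We show that

$$
\text{CFT with moduli space}\quad\Longrightarrow\quad
\limsup_{\Delta_i+\Delta_j+\Delta_k\to\infty}|C_{ijk}|^{\frac1{\Delta_i+\Delta_j+\Delta_k}}\;\geq\;2^{\frac1{d-2}}\,. \tag{1.1}
$$

More generally, fix $k\geq2$ distinct points $x_i$ and positive numbers $r_i$, and define

$$
\mathcal A=\langle\mathcal O_1(x_1)\cdots\mathcal O_k(x_k)\rangle\prod_i r_i^{\Delta_i}\,,\qquad
M_{ij}=\left(\frac{r_ir_j}{|x_{ij}|^2}\right)^{\frac{d-2}2}\ (i\neq j),\qquad M_{ii}=0\,. \tag{1.2}
$$

The correlator is taken in the conformal vacuum. If $\lambda$ is the largest eigenvalue of $M$, then

$$
\text{CFT with moduli space}\quad\Longrightarrow\quad
\limsup_{\sum_i\Delta_i\to\infty}|\mathcal A|^{1/\sum_i\Delta_i}\;\geq\;\lambda^{\frac1{d-2}}\,. \tag{1.3}
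$$

The right-hand side contains no Wilson coefficient and no datum of the broken phase.

These conditions are restrictive. When the $r_i$ are the radii of disjoint balls, $|\mathcal A|^2$ is one term in a positive sum that computes a partition function. If that partition function is finite, $\mathcal A$ is bounded. In every $d\geq3$, however, there are disjoint balls with $\lambda>1$. In $d=3$, finiteness limits the left-hand side of (1.1) to $3/2$, which is also the rate predicted by thermal effective theory [9]. A moduli space forces it to be at least $2$.

Our tool is the EFT of [1], used in Euclidean signature. We regard the broken vacuum as a superposition of local operators and compute correlators of several such superpositions. The dilaton profile is a positive harmonic function, so it never visits the origin of field space. This is why no conserved charge is needed.

The assumptions are those of [1] without the global symmetry, and they are listed in section 2.1. The asymptotic formula (2.8) is a semiclassical EFT result, with the same status as the linear law of [1]. The steps from (2.8) to (1.3) are exact. Section 4 proves a qualitative version that does not use the EFT. We do not prove a converse.

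Several ingredients have precedents. The description of the broken vacuum as a state at infinity is from [3], and coherent states on the moduli space appear in [5]. Saddles with three heavy insertions were used at large charge in [10]. It has long been known that negative scalar curvature destabilizes a flat direction [11, 12], and the sign of the scalar curvature of conformally flat manifolds was related to Kleinian groups in [13]. Analogous higher-genus instabilities in two dimensions were studied in [14]. For the free scalar, Moriwaki showed that the operator product does not extend to bounded maps on Fock space [15]. To our knowledge, the asymptotic formula and the resulting bounds for interacting theories are new.

The paper is organized as follows. Section 2 derives the asymptotic formula and the bound (1.3). Section 3 compares the bound with the behavior expected without a moduli space and discusses examples. Section 4 gives the argument from reflection positivity. Section 5 comments on the relation to large charge operators. Two appendices supply details.

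## 2. EFT and CFT data at large dimension

### 2.1 Moduli effective theory

We make three assumptions.

1. The theory is a unitary CFT in $d\geq3$, with $\mathrm{Tr}\,e^{-\beta D}<\infty$ for all $\beta>0$.
2. It has a Poincaré invariant vacuum with broken scale invariance, in which the OPE holds.
3. At long distances this vacuum is described by the moduli EFT. When the minimum of the action lies parametrically within the range of the EFT, the expansion around it computes the path integral.

Conformal invariance makes the moduli space a metric cone. Let $\varphi$ be its radial coordinate and $\chi^A$ coordinates on its base. In the notation of [1], $\varphi\propto\hat G_{\Phi\Phi}^{1/2}\,\Phi$. The Euclidean action is

$$
S=\frac1{2N_d}\int d^dx\sqrt g\left[(\nabla\varphi)^2+\frac{d-2}{4(d-1)}\mathcal R\,\varphi^2+\varphi^2h_{AB}(\chi)\,\nabla\chi^A\!\cdot\!\nabla\chi^B\right]+\dots \tag{2.1}
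$$

Here $N_d=(d-2)\Omega_{d-1}$, with $\Omega_{d-1}$ the volume of the unit sphere, so that the propagator of $\varphi$ is $1/|x|^{d-2}$. The metric $h_{AB}$ is arbitrary. It need not have isometries, and the base may be a point.

The dots stand for other massless fields and for higher derivative terms. The latter are built from the Weyl invariant metric

$$\hat g_{\mu\nu}=\varphi^{\frac4{d-2}}g_{\mu\nu}\,,$$

and the EFT is reliable when $\hat g$ is weakly curved. There is no potential term $\int\sqrt{\hat g}$, since the theory has a moduli space.

### 2.2 The broken vacuum as an operator

Fix a generic point $\chi_0$ of the base, and label the vacua above it by $\langle\varphi\rangle=a>0$. By Poincaré invariance only scalar primaries have expectation values, and by scale covariance

$$
\langle\mathcal O\rangle_a=\xi_{\mathcal O}\,a^{n_{\mathcal O}}\,,\qquad n_{\mathcal O}\equiv\frac{2\Delta_{\mathcal O}}{d-2}\,. \tag{2.2}
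$$

The $\xi_{\mathcal O}$ are real in a Hermitian basis, and $\xi_{\mathbb 1}=1$. The numbers $n_{\mathcal O}$ need not be integers. From now on, sums over $\mathcal O$ run over an orthonormal basis of scalar primaries.

For any product $X$ of local operators, the OPE gives

$$
\langle X\rangle_a=\langle V_a(\infty)\,X\rangle\,,\qquad V_a(x)\equiv\sum_{\mathcal O}\xi_{\mathcal O}\,a^{n_{\mathcal O}}\,\mathcal O(x)\,. \tag{2.3}
$$

Thus $V_a$ is the state prepared by the path integral outside a sphere, with boundary condition $(\varphi,\chi)\to(a,\chi_0)$ at infinity [3].

A conformal transformation moves this boundary condition to a finite point $x_i$. To insert $V_{a_i}(x_i)$, we introduce the inverted coordinate $y_i=(x-x_i)/|x-x_i|^2$, composed with a reflection to preserve orientation. In the flat frame of $y_i$ we then impose $(\varphi,\chi)\to(a_i,\chi_0)$ as $|y_i|\to\infty$.

Our observable is the path integral with $k$ such asymptotically flat ends,

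$$
W(a_1,\dots,a_k)=\Big\langle\prod_{i=1}^kV_{a_i}(x_i)\Big\rangle
=\sum_{\mathcal O_1}\cdots\sum_{\mathcal O_k}\Big(\prod_i\xi_{\mathcal O_i}a_i^{n_{\mathcal O_i}}\Big)\langle\mathcal O_1(x_1)\cdots\mathcal O_k(x_k)\rangle\,. \tag{2.4}
$$

The iterated sum results from inserting a complete set of states on a small sphere around each $x_i$ in turn. The normalization of each end is fixed by $\langle V_a\rangle=1$.

### 2.3 Derivation of the leading order result

We evaluate (2.4) at $a_i=t\alpha_i$ with $t\to\infty$, keeping the $x_i$ and the $\alpha_i>0$ fixed.

Choose a metric $g$ in the conformal class of the punctured sphere that equals $dy_i^2$ near each end. The equations of motion of (2.1) are solved by $\chi=\chi_0$ and $L\varphi=0$, where $L=-\nabla^2+\frac{d-2}{4(d-1)}\mathcal R$ is the conformal Laplacian. In the flat frame of $x$, the solution with the required asymptotics is

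$$
\varphi_{\rm cl}(x)=\sum_{j=1}^k\frac{a_j}{|x-x_j|^{d-2}}\,. \tag{2.5}
$$

Indeed, passing to the frame of $y_i$ multiplies $\varphi$ by $|x-x_i|^{d-2}=|y_i|^{2-d}$, which gives

$$
\varphi_{\rm cl}=a_i+\frac{b_i}{|y_i|^{d-2}}+O(|y_i|^{1-d})\,,\qquad b_i=\sum_{j\neq i}\frac{a_j}{|x_{ij}|^{d-2}}\,. \tag{2.6}
$$

Near each end the action is the ordinary flat space action $\frac1{2N_d}\int(\partial\varphi)^2$, which converges. Integrating by parts, the bulk term $\varphi L\varphi$ vanishes and only the fluxes through the ends remain:

$$
S_{\rm cl}=\frac1{2N_d}\sum_i\oint_{|y_i|\to\infty}\varphi_{\rm cl}\,\partial_{|y_i|}\varphi_{\rm cl}=-\frac12\sum_ia_ib_i\,. \tag{2.7}
$$

This solution is the absolute minimum of the two-derivative action. The $\chi$ term in (2.1) is non-negative. If we write $\varphi=\varphi_{\rm cl}+\eta$, with $\eta=O(|y_i|^{2-d})$ at the ends, the term linear in $\eta$ vanishes. The quadratic term is Weyl invariant, and on the unit sphere it is proportional to $\int[(\nabla\eta)^2+\frac{d(d-2)}4\eta^2]\geq0$.

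Combining (2.6) and (2.7), we obtain

$$
\boxed{\;\log W(a_1,\dots,a_k)=\sum_{i<j}\frac{a_ia_j}{|x_{ij}|^{d-2}}+o(t^2)\,.\;} \tag{2.8}
$$

The error term is justified next.

### 2.4 Corrections

The profile (2.5) is smooth and strictly positive on the punctured sphere. The metric $\hat g$ is therefore smooth, complete and scalar flat, with $k$ asymptotically flat ends. It is the Brill–Lindquist geometry [16]. Its curvature is bounded and decays as $|y_i|^{-d}$.

The parameter $t$ rescales all lengths in $\hat g$ by $\ell=t^{2/(d-2)}$. The derivative expansion thus holds uniformly over the whole manifold, and the leading action is of order $\ell^{d-2}=t^2$. The corrections are of three kinds.

- **Higher derivatives.** A term with $2p\geq4$ derivatives contributes at order $\ell^{d-2p}$. Its integral converges at the ends, by the decay of the curvature.

- **Loops.** The fluctuations $\delta\varphi$ and $\varphi_{\rm cl}\,\delta\chi^A$ all have kinetic operator $L$, because $L\varphi_{\rm cl}=0$. Hence they have no zero or negative modes. The loop counting parameter is $t^{-2}$, so the one-loop term is of order one. Weyl anomalies and renormalization of the higher derivative terms can add powers of $\log t$.

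- **Interacting massless sectors.** As explained in [1], the background can source a relevant operator of such a sector, of dimension $\delta$. Here $\hat{\mathcal R}=0$ and $\nabla\chi=0$, so the source starts at order curvature squared, with dimensionless strength $\ell^{d-4-\delta}$. If this is large, the induced free energy is at most of order $\ell^{d(d-4-\delta)/(d-\delta)}\leq\ell^{d-4}$.

All of these are $o(t^2)$. A potential term, by contrast, would be proportional to the infinite volume of $\hat g$. This is where the flat direction is essential.

### 2.5 Expectation values of heavy operators

For $k=2$, set $u=a_1a_2/|x_{12}|^{d-2}$. Orthonormality turns (2.8) into

$$
Z(u)\equiv\sum_{\mathcal O}\xi_{\mathcal O}^2\,u^{n_{\mathcal O}}=e^{u+o(u)}\,. \tag{2.9}
$$

Since all terms are non-negative, the series converges for every $u>0$. It also constrains individual operators:

$$
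\xi_{\mathcal O}^2\leq\frac{e^{o(n_{\mathcal O})}}{\Gamma(n_{\mathcal O}+1)}\quad\text{for all }\mathcal O,\qquad
\xi_{\mathcal O}^2=\frac{e^{o(n_{\mathcal O})}}{\Gamma(n_{\mathcal O}+1)}\quad\text{along a tower.} \tag{2.10}
$$

The tower has a member with $n_{\mathcal O}=u(1+o(1))$ for every large $u$.

The inequality follows from $\xi^2n^n\leq Z(n)$ and Stirling's formula.

To find the tower, consider the probabilities $p_{\mathcal O}=\xi_{\mathcal O}^2u^{n_{\mathcal O}}/Z(u)$. By (2.9), the average of $e^{\pm sn}$ is $\exp[u(e^{\pm s}-1)+o(u)]$. For $\epsilon,s>0$, Markov's inequality gives

$$
\mathrm{Prob}\big(|n-u|>\epsilon u\big)\leq\sum_\pm\exp\big[u(e^{\pm s}-1\mp s-s\epsilon)+o(u)\big]\,.
$$

For small enough $s$ this tends to zero. The number of operators with $n\leq2u$ is at most $e^{2\beta u}\sum_{\mathcal O}e^{-\beta n_{\mathcal O}}$ for every $\beta>0$, so it is $e^{o(u)}$ by assumption 1. Some operator with $|n-u|\leq\epsilon u$ therefore has $p_{\mathcal O}\geq e^{-o(u)}$, that is, $\xi^2u^ne^{-u}\geq e^{-o(u)}$.

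Finally, $\Gamma(n+1)\geq\int_u^\infty z^ne^{-z}dz\geq u^ne^{-u}$. This gives $\xi^2\,\Gamma(n+1)\geq e^{-o(u)}$, and letting $\epsilon\to0$ slowly proves (2.10).

The members of this tower are singled out by their expectation values. We do not claim that each of them is a semiclassical state, so there is no conflict with the resonance picture proposed in [1].

### 2.6 Correlation functions

We now eliminate the $\xi_{\mathcal O}$ and prove (1.3).

First, the Cauchy–Schwarz inequality gives, for any $\epsilon>0$,

$$
\sum_{\mathcal O}|\xi_{\mathcal O}|\,b^{n_{\mathcal O}}\leq Z(b^2e^{2\epsilon})^{1/2}\Big(\sum_{\mathcal O}e^{-2\epsilon n_{\mathcal O}}\Big)^{1/2}.
$$

The last factor is finite and independent of $b$. Using (2.9) and then taking $\epsilon\to0$, we find

$$
\sum_{\mathcal O}|\xi_{\mathcal O}|\,b^{n_{\mathcal O}}\leq e^{b^2/2+o(b^2)}\qquad(b\to\infty). \tag{2.11}
$$

Suppose now that $|\mathcal A|\leq A$ for all $k$-tuples of scalar primaries, at given $x_i$ and $r_i$. The symmetric matrix $M$ has positive off-diagonal entries. By the Perron–Frobenius theorem, its top eigenvector can be chosen with $c_i>0$ and $\sum_ic_i^2=1$. We may therefore take

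$$a_i=t\,c_i\,r_i^{(d-2)/2}\,,$$

for which the saddle (2.5) is positive. Equation (2.8) gives

$$
\log W=t^2\sum_{i<j}c_iM_{ij}c_j+o(t^2)=\tfrac12\lambda t^2+o(t^2)\,. \tag{2.12}
$$

On the other hand, $a_i^{n}r_i^{-\Delta}=(tc_i)^n$. The sum (2.4) thus converges absolutely, and (2.11) gives

$$
W\leq A\prod_i\sum_{\mathcal O}|\xi_{\mathcal O}|\,(tc_i)^{n_{\mathcal O}}\leq e^{t^2/2+o(t^2)}\,. \tag{2.13}
$$

Comparing the two results, we conclude that

$$
\sup|\mathcal A|<\infty\quad\Longrightarrow\quad\lambda\leq1\,. \tag{2.14}
$$

Let $K$ be any number larger than the limit superior in (1.3). Only finitely many $k$-tuples have $\sum_i\Delta_i$ below a given value, so $|\mathcal A|\leq AK^{\sum_i\Delta_i}$ for some $A$. In other words, $\mathcal A$ is bounded for the radii $r_i/K$. This rescaling replaces $\lambda$ by $\lambda K^{2-d}$, and (2.14) gives $K\geq\lambda^{1/(d-2)}$. This proves (1.3).

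The simplest case is a regular simplex with unit edges and $r_i=1$, for $3\leq k\leq d+1$. Denote the limit superior for this configuration by $\gamma_k$. All off-diagonal entries of $M$ equal one, so $\lambda=k-1$ and

$$
\gamma_k\geq(k-1)^{\frac1{d-2}}\,. \tag{2.15}
$$

For $k=3$ the correlator is $C_{ijk}$ itself, and we obtain (1.1). For $k=4$, (2.15) bounds the four-point function at the point where both cross ratios equal one.

## 3. Moduli spaces at large dimension: examples

### 3.1 The ball bound

Consider pairwise disjoint closed round balls $B_i\subset S^d$. Choose conformal maps from the unit ball onto the $B_i$, sending the origin to $x_i$ with local scale factor $r_i$. We call such data $(x_i,r_i)$ *admissible*. For a ball in flat space centered at $x_i$, $r_i$ is its radius. Both $\mathcal A$ and $M$ are conformally invariant, so we may also work on the sphere with chordal distances.

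For admissible data, $\mathcal A$ is the path integral over the complement of the balls, with unit-norm states on its boundaries. Gluing two copies of this region produces a connected sum of $k-1$ copies of $S^1\times S^{d-1}$. Up to normalization, its partition function is the sum of the squared amplitudes over all states. If this sum is finite, then

$$
\sup_{\mathcal O_1,\dots,\mathcal O_k}|\mathcal A|<\infty\,. \tag{3.1}
$$

We say that a CFT obeys the *ball bound* if (3.1) holds for all admissible data. We expect this of generic CFTs, which have no direction in field space along which the path integral can run away. It is the counterpart, for our criterion, of the generic scaling $\Delta\sim Q^{d/(d-1)}$ at large charge. This expectation is not used in any derivation.

In appendix A we show that the ball bound implies

$$
\gamma_k\leq1+\sqrt{\frac{k-2}{2(k-1)}}\,. \tag{3.2}
$$

The comparison with (2.15) is as follows.

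| $d$ | $k$ | Moduli space | Ball bound |
|---|---|---|---|
| 3 | 3 | $\gamma_3\geq2$ | $\gamma_3\leq3/2$ |
| 4 | 4 | $\gamma_4\geq\sqrt3\approx1.73$ | $\gamma_4\leq1+1/\sqrt3\approx1.58$ |
| 5 | 6 | $\gamma_6\geq5^{1/3}\approx1.71$ | $\gamma_6\leq1+\sqrt{2/5}\approx1.63$ |

For $d\geq4$, (1.1) alone does not conflict with (3.2), which is why more points are needed.

A conflict occurs in every dimension. Take a cubic array of $m^d$ points with unit spacing, and balls of radius $1/3$ around them. All distances are at most $\sqrt d\,m$, so

$$
\lambda\geq\frac{m^d-1}{(3\sqrt d\,m)^{d-2}}\,,
$$

which exceeds one for large $m$. By (1.3), **every CFT with a moduli space violates the ball bound, by a factor exponentially large in the scaling dimensions.**

In $d=3$ we can compare with the thermal EFT analysis of [9]. Its "hot spot" conjecture predicts that the mean of $C_{ijk}^2$, for three scalars of dimension near $\Delta$, behaves as $(3/2)^{6\Delta}$ up to subexponential factors. This saturates (3.2). The prediction is derived from the genus-two partition function in the limit where the three balls touch. With a moduli space, that partition function diverges at a finite separation of the balls.

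### 3.2 Free theories

For a real free scalar, $V_a=\,:\!e^{a\varphi}\!:$ and (2.8) is exact. The tower (2.10) consists of $\varphi^n/\sqrt{n!}$, with $\xi^2=1/n!$. For even $n$, Wick's theorem gives

$$
C_{nnn}=\frac{(n!)^{3/2}}{[(n/2)!]^3}=2^{3n/2+o(n)}\,.
$$

The total dimension is $3n(d-2)/2$, so these operators grow at exactly the rate in (1.1).

A free fermion has no moduli space. In appendix B we prove that it obeys the ball bound in every $d$. It therefore fails our necessary condition, as it should.

### 3.3 $\mathcal N=4$ SYM

The $SU(2)$ theory provides a check of the saddle at arbitrary coupling. Its moduli space is $\mathbb R^6/\mathbb Z_2$. For vacua $\vec a_i$ pointing in nearby directions, section 2.3 applies to each component, and the exponent in (2.8) becomes $\sum_{i<j}w_{ij}$ with $w_{ij}=\vec a_i\cdot\vec a_j/x_{ij}^2$.

We continue this formula to complex null vectors $\vec a_i$ with $w_{ij}>0$. Then only half-BPS operators survive in $V$. They are the powers of $Y^bY^b$, where $Y^b=\vec a\cdot\vec\phi^{\,b}$ and $b$ is an adjoint index. Their expectation values factorize, and their two- and three-point functions equal the free ones [17]. The norm of $(Y^bY^b)^p$ contains the factor $(2p+1)!$, so

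$$
V_{\vec a}=\sum_{p\geq0}\frac{(Y^bY^b)^p}{(2p+1)!}=\int_{S^2}\frac{d^2\hat n}{4\pi}\,e^{\hat n^bY^b}\,.
$$

For $k=2,3$ it follows exactly that

$$
W=\int\prod_i\frac{d^2\hat n_i}{4\pi}\,\exp\Big(\sum_{i<j}w_{ij}\,\hat n_i\cdot\hat n_j\Big)\,.
$$

The integral is dominated by aligned vectors $\hat n_i$, and Laplace's method gives

$$
W_{k=2}=\frac{\sinh w_{12}}{w_{12}}\,,\qquad
W_{k=3}\simeq\frac{e^{w_{12}+w_{13}+w_{23}}}{4(w_{12}w_{13}+w_{12}w_{23}+w_{13}w_{23})}\,.
$$

Both exponents agree with the EFT. The corrections to $\log W$ are logarithmic, as section 2.4 allows in $d=4$.

### 3.4 The $ABC$ model

The three-dimensional $\mathcal N=1$ model with superpotential proportional to $ABC$ has branches on which one of the three real superfields condenses. They are protected by discrete symmetries [8], and there is no continuous global symmetry.

Our results apply without modification. The theory must contain a tower of scalar primaries with $\xi^2=e^{o(\Delta)}/\Gamma(2\Delta+1)$. It must also contain infinitely many triples of scalar primaries with

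$$
|C_{ijk}|\geq(2-\epsilon)^{\Delta_i+\Delta_j+\Delta_k}\,,
$$

for every $0<\epsilon<1$. These are predictions for a strongly coupled theory without a protected chiral ring.

## 4. A criterion beyond effective theory

The violation of the ball bound can be proved without assumption 3. We keep assumption 1, and consider a Euclidean invariant, reflection positive vacuum in which some $\xi_{\mathcal O}\neq0$ with $\mathcal O\neq\mathbb 1$. We use (2.3) only for finite products $X$ of scalar primaries. Write $a=v^{(d-2)/2}$, and define

$$
\mu(s)=\sup_{\mathcal O}|\xi_{\mathcal O}|\,s^{\Delta_{\mathcal O}}\,.
$$

The claim is

$$
\mu(s)\leq e^{s^\rho}\ \text{ at large }s,\text{ for some }\rho<d\quad\Longrightarrow\quad\text{the ball bound fails.} \tag{4.1}
$$

The hypothesis says that the logarithm of the norm of the vacuum state, on a sphere of radius $s$, grows with a smaller power than the enclosed volume. By (2.9), the EFT satisfies it for any $\rho>d-2$.

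The proof uses repeated reflections, as in the chessboard estimates of statistical mechanics [18]. Let $\Lambda$ be a cubic array of $N=m^d$ points with unit spacing, centered at the origin, where $m$ is a power of two. If $X$ is supported on one side of a plane and $\Theta X$ is its mirror image, reflection positivity gives $\langle\Theta X\,X\rangle_a\geq|\langle X\rangle_a|^2$. Bisecting $\Lambda$ repeatedly, we obtain for every scalar primary

$$
\Big\langle\prod_{x\in\Lambda}\mathcal O(x)\Big\rangle_a\geq\big(|\xi_{\mathcal O}|\,v^{\Delta_{\mathcal O}}\big)^N\,. \tag{4.2}
$$

Suppose that the ball bound holds. Apply it to the balls of radius $1/3$ around the points of $\Lambda$, together with the exterior of the sphere of radius $R=\sqrt d\,m$. This gives

$$
\Big|\Big\langle\mathcal O'(\infty)\prod_{x\in\Lambda}\mathcal O(x)\Big\rangle\Big|\leq A\,3^{N\Delta_{\mathcal O}}R^{\Delta_{\mathcal O'}}\,, \tag{4.3}
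$$

with $A$ independent of $\mathcal O$ and $\mathcal O'$. Inserting (4.3) in (2.3) and comparing with (4.2), we find

$$
\big(|\xi_{\mathcal O}|\,(v/3)^{\Delta_{\mathcal O}}\big)^N\leq A\sum_{\mathcal O'}|\xi_{\mathcal O'}|\,(vR)^{\Delta_{\mathcal O'}}\leq B\,\mu(2vR)\,,
$$

where $B=A\sum_{\mathcal O'}2^{-\Delta_{\mathcal O'}}$ is finite. Taking the supremum over $\mathcal O$ and setting $s=v/3$ gives

$$
\mu(s)^N\leq B\,\mu(6Rs)\qquad\text{for all }s>0\,. \tag{4.4}
$$

The function $f(s)=\log\mu(s)-\frac{\log B}{N-1}$ therefore satisfies $f(6Rs)\geq Nf(s)$. Some operator of positive dimension has an expectation value, so $f(s_0)>0$ for large enough $s_0$. Iterating, $f\big((6R)^js_0\big)\geq N^jf(s_0)$ for all $j$. The hypothesis of (4.1) then requires

$$
\rho\geq\frac{\log N}{\log6R}=\frac{d\log m}{\log(6\sqrt d\,m)}\,.
$$

The right-hand side tends to $d$ as $m\to\infty$, contradicting $\rho<d$. This proves (4.1).

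## 5. Comments on moduli spaces with broken charges

When a $U(1)$ is also broken, the same saddle leads back to the linear tower of [1]. The following consistency check uses an analytic continuation, and nothing above depends on it.

Choose $\chi_0$ where the Killing vector on the base has maximal length $\kappa$, and assume that this is a smooth point. The orbit through $\chi_0$ is then a geodesic, and the cone over it is flat. Two vacua related by a small $U(1)$ rotation $\theta$ are separated by an angle $\kappa\theta$ in this plane. Their overlap is $\exp(u\cos\kappa\theta)$ at leading order. Continuing to $\theta=-i\nu$, in a basis of charge eigenstates, gives

$$
\sum_{\mathcal O}|\xi_{\mathcal O}|^2\,u^{n_{\mathcal O}}e^{\nu Q_{\mathcal O}}=e^{u\cosh\kappa\nu+o(u)}\,.
$$

As in section 2.5, the sum is dominated by $n=u\cosh\kappa\nu$ and $Q=\kappa u\sinh\kappa\nu$. Hence

$$
\frac\Delta Q=\frac{d-2}{2\kappa}\coth\kappa\nu\;\xrightarrow{\ \nu\to\infty\ }\;\frac{d-2}{2\kappa}\,.
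$$

For the $\mathbb{CP}^1$ model of [1], $\kappa=\sqrt c$, and this is the slope found there. The large charge tower lies at the edge of the distribution of operators that make up the broken vacuum. The distribution itself exists with or without the symmetry.

Two questions remain open. First, (1.3) does not fix the ratios of the dimensions of the operators responsible for the growth, because the terms in (2.4) can have either sign. Second, we do not know whether every local CFT without a moduli space obeys the ball bound. If so, its failure would be both necessary and sufficient for spontaneous conformal symmetry breaking.

## Appendix A. The ball bound for a regular simplex

On the unit sphere, the stereographic coordinate $z$ centered at a point has metric $4\,dz^2/(1+|z|^2)^2$. A cap of angular radius $\theta$ is the region $|z|\leq\tan(\theta/2)$, so its scale factor at the center is $r=2\tan(\theta/2)$.

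Place $k$ points at the vertices of a regular simplex inscribed in a great $S^{k-2}\subset S^d$. Their angular separation $2\theta_k$ and chordal distance $\sigma$ satisfy

$$
\cos2\theta_k=-\frac1{k-1}\,,\qquad\sigma=2\sin\theta_k\,.
$$

This configuration is conformally equivalent to the flat simplex with unit edges. Since all distances are equal, the correlators differ by the factor $\sigma^{-\sum_i\Delta_i}$.

Caps of radius $\theta<\theta_k$ around these points are disjoint. The ball bound therefore implies $\gamma_k\leq\sigma/r$. Letting $\theta\to\theta_k$, we obtain

$$
\gamma_k\leq\frac{\sin\theta_k}{\tan(\theta_k/2)}=1+\cos\theta_k=1+\sqrt{\frac{k-2}{2(k-1)}}\,,
$$

which is (3.2).

For $d=k=3$, the caps touch at $r/\sigma=2/3$, while $\lambda=2r/\sigma$. With a moduli space, the genus-two sum therefore diverges throughout the range $1/2<r/\sigma<2/3$.

## Appendix B. The ball bound for free fermions

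The Hilbert space of each ball is a fermionic Fock space. Choose an orthonormal basis of one-particle states in each ball. Let $P$ be the antisymmetric matrix of Wick contractions between states in different balls, with vanishing entries within each ball.

The amplitude for a set $I$ of occupied modes is the Pfaffian of the submatrix $P_I$, up to a sign. The sum of all squared amplitudes is

$$
\sum_I|\mathrm{Pf}\,P_I|^2=\det(1+P^\dagger P)^{1/2}\leq\exp\big(\tfrac12\mathrm{Tr}\,P^\dagger P\big)\,. \tag{B.1}
$$

A conformal transformation takes the region between any two disjoint closed balls to a concentric shell, which is a cylinder of some length $\beta_{ij}>0$. Conformal maps of a ball to itself act unitarily on its Hilbert space. The corresponding block of $P$ thus equals $e^{-\beta_{ij}D}$ on one-particle states, multiplied by unitary matrices on both sides. It follows that

$$
\mathrm{Tr}\,P^\dagger P=\sum_{i\neq j}\mathrm{Tr}_{\text{1-particle}}\,e^{-2\beta_{ij}D}<\infty\,.
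$$

The sum (B.1) is finite, and it bounds $|\mathcal A|^2$ for any choice of unit-norm states. This proves (3.1) for all admissible data.
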